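\documentclass[a4paper]{article}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Pp}{\mathbb P}
\newcommand{\sfs}{\mathsf s}
\newcommand{\sfo}{\mathsf o}
\newcommand{\ind}{\mathbf 1}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\title{A short proof of the law of large numbers for the\\ planar network with oriented branching and fusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bansaye, Raoul and Toma\v{s}evi\'c studied a planar network whose tips move at unit speed, branch at a right angle on one side, and stop when they hit the network. They proved that the empirical measure of the rectangles it delimits, divided by $t^2$, converges in $L^2$ to an explicit limit. We give a short and elementary proof. Along any fixed line of descent, the two sides of a finite rectangle remain independent exponential variables. This yields both the limit and the required moment bounds, and reduces the theorem to a sum of independent random variables. We recover the speed of convergence, for a larger class of test functions, and also obtain almost sure convergence.
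\end{abstract}

\tableofcontents

\section{Introduction}

This note deals with the random network introduced by Bansaye, Raoul and Toma\v{s}evi\'c \cite{BRT} as a simple model for branching structures that cannot overlap, such as those of \cite{Hannezo}. It grows in the quadrant $\R_+\times\R_-$ according to three rules.
\begin{itemize}
\item At time $0$, a tip leaves the origin along the $x$-axis. All tips move straight ahead at speed $1$ and draw their trajectory.
\item At rate $1$, each tip emits a new tip, perpendicularly and on its right.
\item A tip stops for good when it hits the $y$-axis or a point that is already drawn.
\end{itemize}
If each growing branch is prolonged to the point where it will stop, the quadrant is cut into rectangles. A rectangle has a length $L$, a width $\ell$ and an age $a\le L$, which is the distance covered by its tip along the length. It is frozen when $a=L$. Let $Z_t$ be the empirical measure of the triples $(L,\ell,a)$ at time $t$, and let $h(L,\ell,a)=L\ell$ be the area.

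The main result of \cite{BRT} is Theorem 5.1 there, the limit being computed in Proposition 4.4. It concerns measurable functions $f$ that vanish on infinite rectangles and are bounded by a multiple of $e^{(L+\ell)/5}$, and states that
\begin{equation}\label{eq:BRT}
\frac{\langle Z_t,f\rangle}{t^2}\ \stackrel{t\to\infty}{\longrightarrow}\ \frac{\Pi(f)}{2\,\Pi(h)}\qquad\text{in }L^2 .
\end{equation}
Here $\Pi(dL,d\ell,da)=g(L,\ell)\,dL\,d\ell\,\delta_L(da)$ and
\begin{equation}\label{eq:g}
g(L,\ell)=\sum_{k\ge1}\frac{k+1}{((k-1)!)^2}\Big(k\,e^{-(k+1)L-k\ell}+\frac{k+1}{k}\,e^{-(k+1)(L+\ell)}\Big).
\end{equation}
The proof also gives a speed: the mean square error is $O(1/t)$, see \cite[Lemmas 5.2 and 5.3]{BRT}.

We prove all of this again (Theorem \ref{thm:main}), in three steps. In Section \ref{sec:construction}, the finite rectangles are grouped into families, each descending from one \emph{cell} $(i,j)$, which is born at a time close to $i+j$ and has independent exponential sides. In Section \ref{sec:cell}, lack of memory shows that each given descendant of a cell, if it is born, again has independent exponential sides. The probability that it is born is an explicit product. Summing a single series then gives \eqref{eq:g} and the moments of a family. In Section \ref{sec:lln}, we compare $\langle Z_t,f\rangle$ with the sum of the final contributions of the cells such that $i+j\le t$. There are about $t^2/2$ of them, and different values of $i$ are independent. The same estimates give almost sure convergence, which was left open in \cite[Section 6]{BRT}.

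\paragraph{Earlier work and origin of the ideas.}
To our knowledge, the only previous proof of \eqref{eq:BRT} is that of \cite{BRT}. It starts from a rectangle with fixed sides, follows a size-biased spine, and couples it with two stick-breaking processes to control freezing times and small fragments. These bounds are carried over to the first moment semigroup for three kinds of initial rectangle. The second moment is then expanded according to the most recent common ancestor, and the constant is identified by an area estimate. None of these steps is needed here.

We do borrow from \cite{BRT} the branching process of rectangles and its decomposition by two levels of immigration, which produces our cells. Moreover, the density \eqref{eq:g} is obtained there, after the estimates, from a recursion $(n,m)\mapsto(m,n+1)$ on Laplace transforms of mean measures. Our Lemma \ref{lem:key} is a probabilistic form of that recursion. The new point is that it holds for each label separately, so that it also supplies the estimates.

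Summing the contributions of individuals shifted by their birth times is the classical device of random characteristics \cite{Jagers}. The birth times of the cells form the second generation of a Crump--Mode--Jagers process, whose fluctuations are described by Iksanov and Kabluchko \cite{IK}. For other fragmentations of rectangles see \cite{BK,CR}, and for tessellations by rays that stop on collision see \cite{BCM}. We use no result from these works.

\paragraph{Notation and one classical inequality.}
We write $\|X\|_q=\E(|X|^q)^{1/q}$. Constants $C$ may change from line to line, and depend only on the exponents involved. The one result we quote is the Marcinkiewicz--Zygmund inequality \cite{MZ}: if $q\ge2$ and $\xi_1,\dots,\xi_n\in L^q$ are independent and centered, then
\begin{equation}\label{eq:MZ}
\Big\|\sum_{k\le n}\xi_k\Big\|_q\le C\,\Big\|\sum_{k\le n}\xi_k^2\Big\|_{q/2}^{1/2}\le C\sqrt n\,\max_{k\le n}\|\xi_k\|_q .
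\end{equation}

\section{Construction of the process and decomposition into cells}\label{sec:construction}

\subsection{The branching process of rectangles}

We recall the process of \cite[Section 2.3]{BRT}. Rectangles are labelled by the finite words in two letters, $\sfs$ for straight and $\sfo$ for orthogonal. Each word $u$ has a clock $\Delta_u$, and the clocks are independent exponential variables with rate $1$. The empty word $\varnothing$ is born at time $0$ with sides $(\infty,\infty)$. Suppose that $u$ is born at time $b_u$ with sides $(L_u,\ell_u)$.
\begin{itemize}
\item If $\Delta_u<L_u$, then $u$ \emph{splits} at time $b_u+\Delta_u$. It is replaced by $u\sfs$ and $u\sfo$, with sides
\begin{equation}\label{eq:split}
(L_{u\sfs},\ell_{u\sfs})=(L_u-\Delta_u,\ \ell_u),\qquad (L_{u\sfo},\ell_{u\sfo})=(\ell_u,\ \Delta_u).
\end{equation}
\item If $\Delta_u\ge L_u$, then $u$ \emph{freezes} at time $b_u+L_u$. It has no offspring and remains present forever.
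\end{itemize}
The empirical measure is
\[
Z_t=\sum_{u\text{ present at time }t}\delta_{(L_u,\ \ell_u,\ (t-b_u)\wedge L_u)} .
\]

\subsection{Strips and cells}\label{sec:grid}

A rectangle of infinite length always splits. For $i,j\ge1$, let $x_i$ be the clock of $\sfs^{i-1}$ and $y_{ij}$ the clock of $\sfs^{i-1}\sfo\,\sfs^{j-1}$. By \eqref{eq:split}, the first of these words has sides $(\infty,\infty)$, and the second has sides $(\infty,x_i)$. The word $c_{ij}=\sfs^{i-1}\sfo\,\sfs^{j-1}\sfo$ has sides $(x_i,y_{ij})$ and is born at time
\begin{equation}\label{eq:T}
T_{ij}=x_1+\dots+x_i+y_{i1}+\dots+y_{ij}.
\end{equation}
We call it the $j$-th \emph{cell} of the $i$-th \emph{strip}. Its \emph{family} consists of $c_{ij}$ and its descendants. Every finite rectangle belongs to exactly one family.

With time counted from $T_{ij}$, the family of $c_{ij}$ is a function of $x_i$, $y_{ij}$ and the clocks of the words beginning with $c_{ij}$. Hence:
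\begin{itemize}
\item[(a)] all families have the same law, that of the process started from one rectangle whose sides are independent exponential variables with rate $1$;
\item[(b)] the collections of families in the different strips $i=1,2,\dots$ are independent.
\end{itemize}
We shall need no independence within a strip, and none between a family and its birth time.

\subsection{Connection with the planar network}

The theorem is a statement about $Z$, and its proof does not use this subsection. For completeness, we recall from \cite[Section 2.4]{BRT} why $Z$ describes the network.

Place $\varnothing$ on the quadrant. The tip of a rectangle $u$ starts from a corner and follows a side of length $L_u$, with the rectangle on its right. When it branches at distance $a$, the perpendicular through that point cuts the rectangle into the two pieces \eqref{eq:split}, and the new tip starts along this cut. Let every tip run to the end of its cut. We check that this agrees with the stopping rule.

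Call \emph{rear side} the other side through the starting corner, and \emph{far side} the side opposite to the one followed by the tip. Measure distances on the rear side from the starting corner, and on the far side from the rear side. By induction, the point at distance $\sigma$ on either side is drawn by time $b_u+\sigma$. Indeed, the rear side of $\varnothing$ is the $y$-axis, and it has no far side. The rear side of $u\sfs$ is the new cut, and its far side is what remains of the far side of $u$. The rear side of $u\sfo$ has just been drawn, and its far side is the rear side of $u$. Taking $\sigma=a$ on the far side shows that the end of a finite cut is already drawn when this cut is started. Since the interior of a cut meets no earlier cut, each tip hits the network at the end of its cut and not before.

\section{The family of one cell}\label{sec:cell}

In this section $\varnothing$ denotes a cell: it is born at time $0$, and its sides are independent exponential variables with rate $1$, independent of the clocks. Let $\mathcal B$ be the set of words that are ever born, and $\mathcal W\subset\mathcal B$ the set of those that freeze. For $\gamma\ge0$, set
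\[
H_\gamma=\sum_{u\in\mathcal B}e^{\gamma(L_u+\ell_u)},\qquad D=\sup_{u\in\mathcal B}\,(b_u+\Delta_u\wedge L_u).
\]
Thus $H_0$ is the size of the family, and nothing changes after time $D$.

\begin{prop}\label{prop:cell}
\begin{itemize}
\item[i)] If $q\ge1$ and $0\le\gamma<1/q$, then $\|H_\gamma\|_q<\infty$.
\item[ii)] For all $q\ge1$, we have $\|D\|_q<\infty$.
\item[iii)] The mean measure of $\sum_{u\in\mathcal W}\delta_{(L_u,\ell_u,L_u)}$ is the measure $\Pi$ given by \eqref{eq:g}, and $\Pi(h)=1$.
\end{itemize}
\end{prop}

The proof rests on one lemma. Let $(\lambda_0,\lambda_1,\lambda_2,\dots)=(1,1,2,2,3,3,\dots)$, so that $\lambda_{r+2}=\lambda_r+1$, and let $\rho_r=1/(\lambda_r+1)$. Write $\mathcal U_r$ for the set of words containing the letter $\sfo$ exactly $r$ times.

\begin{lemma}\label{lem:key}
Let $u\in\mathcal U_r$. Given that $u$ is born, $L_u$ and $\ell_u$ are independent exponential variables with rates $\lambda_r$ and $\lambda_{r+1}$, and $u$ splits with probability $\rho_r$.
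\end{lemma}

\begin{proof}
We use induction on the length of $u$. The sides of $\varnothing$ have the stated law. Suppose that those of $u$ do, and write $\lambda=\lambda_r$, $\mu=\lambda_{r+1}$. The birth of $u$ and its sides are determined by the sides of $\varnothing$ and the clocks of the strict ancestors of $u$. So, given that $u$ is born, $(L_u,\ell_u,\Delta_u)$ has density $\lambda\mu\,e^{-\lambda L-\mu\ell-a}$. On the set $\{a<L\}$, put $L'=L-a$. The density becomes
\[
\frac1{\lambda+1}\ \times\ \lambda e^{-\lambda L'}\ \times\ \mu e^{-\mu\ell}\ \times\ (\lambda+1)e^{-(\lambda+1)a},\qquad L',\ell,a>0 .
\]
Hence $u$ splits with probability $\rho_r$. Given that it does, the variables $L_u-\Delta_u$, $\ell_u$, $\Delta_u$ are independent and exponential, with rates $\lambda_r$, $\lambda_{r+1}$, $\lambda_{r+2}$. By \eqref{eq:split}, the first two are the sides of $u\sfs\in\mathcal U_r$, and the last two are the sides of $u\sfo\in\mathcal U_{r+1}$.
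\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:cell}]
A word is born when all its strict ancestors split. By the lemma, the word $u=\sfs^{k_0}\sfo\,\sfs^{k_1}\cdots\sfo\,\sfs^{k_r}$ is therefore born with probability
\[
w_u=\rho_0^{k_0+1}\cdots\rho_{r-1}^{k_{r-1}+1}\,\rho_r^{k_r}.
\]
Summing over $k_0,\dots,k_r\ge0$ gives, for every $\theta>0$,
\begin{equation}\label{eq:series}
\sum_{u\in\mathcal U_r}w_u^\theta=\frac1{1-\rho_r^\theta}\,\prod_{i<r}\frac{\rho_i^\theta}{1-\rho_i^\theta}.
\end{equation}
Since $\rho_r\to0$, the ratio test shows that the right-hand side is summable in $r$. Thus $\sum_u w_u^\theta<\infty$.

\smallskip
i) All the rates are at least $1$, so $\E\big(\ind_{u\in\mathcal B}\,e^{q\gamma(L_u+\ell_u)}\big)\le w_u(1-q\gamma)^{-2}$. By Minkowski's inequality,
\[
\|H_\gamma\|_q\le(1-q\gamma)^{-2/q}\sum_u w_u^{1/q}<\infty .
\]

ii) Each rectangle $v$ splits or freezes at most $L_v$ time units after its birth. Adding these durations along a line of descent gives $D\le\sum_{v\in\mathcal B}L_v\le H_\gamma/\gamma$ for any $\gamma>0$. Apply i) with $\gamma=1/(2q)$.

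\smallskip
iii) For $\theta=1$, the sum \eqref{eq:series} equals $\lambda_{r+2}/(\lambda_0\cdots\lambda_r)$. A rectangle with sides $(L,\ell)$ freezes with probability $e^{-L}$. By the lemma, the mean measure of the sides of the frozen rectangles thus has density
\[
\sum_{r\ge0}\frac{\lambda_{r+2}}{\lambda_0\cdots\lambda_r}\;\lambda_r\lambda_{r+1}\,e^{-\lambda_rL-\lambda_{r+1}\ell}\;e^{-L}
=\sum_{r\ge0}\frac{\lambda_{r+1}\lambda_{r+2}}{\lambda_0\cdots\lambda_{r-1}}\,e^{-\lambda_{r+2}L-\lambda_{r+1}\ell}.
\]
As $\lambda_0\cdots\lambda_{2k-3}=((k-1)!)^2$, the terms $r=2k-2$ and $r=2k-1$ are the two terms of index $k$ in \eqref{eq:g}. Finally, $\mathcal B$ is finite by i), and \eqref{eq:split} preserves area. So the frozen rectangles have total area $L_\varnothing\ell_\varnothing$, and $\Pi(h)=\E(L_\varnothing\ell_\varnothing)=1$.
\end{proof}

\begin{remark}
In \cite{BRT}, $\Pi$ is first defined by $\Pi(f)=\int L\ell\,e^{-L-\ell}\,\pi_{(L,\ell,0)}(f/h)\,dL\,d\ell$, where $\pi_z$ is the law of a frozen descendant of $z$ chosen proportionally to its area. Dividing by $h$ removes this bias, so that definition also gives the mean measure in iii).
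\end{remark}

\section{Moment estimates and convergence}\label{sec:lln}

We return to the process started from $(\infty,\infty)$.

\begin{theorem}\label{thm:main}
Let $0\le\gamma<1/2$. Let $f$ be a measurable function that vanishes on infinite rectangles and satisfies $|f(L,\ell,a)|\le e^{\gamma(L+\ell)}$ for $a\le L$. Then
\[
\frac{\langle Z_t,f\rangle}{t^2}\ \stackrel{t\to\infty}{\longrightarrow}\ \frac{\Pi(f)}{2\,\Pi(h)}=\frac{\Pi(f)}2\qquad\text{in $L^2$ and almost surely.}
\]
Moreover, for every $p\ge2$ such that $p\gamma<1$, and all $t\ge1$,
\begin{equation}\label{eq:rate}
\Big\|\frac{\langle Z_t,f\rangle}{t^2}-\frac{\Pi(f)}2\Big\|_p\le\frac C{\sqrt t}.
\end{equation}
\end{theorem}

By linearity, the case $\gamma=1/5$, $p=2$ is \eqref{eq:BRT}, with mean square error $O(1/t)$.

Fix $f$, $\gamma$ and $p$ as in the theorem. Let $X_{ij}(t)$ be the contribution of the family of $c_{ij}$ to $\langle Z_t,f\rangle$, so that $\langle Z_t,f\rangle=\sum_{i,j}X_{ij}(t)$. Let $Y_{ij}$ be its final contribution, that is, the sum of $f(L_u,\ell_u,L_u)$ over its frozen rectangles. Let $H_{ij}$ and $D_{ij}$ be the variables $H_\gamma$ and $D$ of this family. Then $|X_{ij}(t)|\le H_{ij}$, $|Y_{ij}|\le H_{ij}$, and
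\begin{equation}\label{eq:XY}
X_{ij}(t)=0\ \text{ if }t<T_{ij},\qquad X_{ij}(t)=Y_{ij}\ \text{ if }t\ge T_{ij}+D_{ij}.
\end{equation}
By (a) and Proposition \ref{prop:cell}, $\E(Y_{ij})=\Pi(f)$. For an integer $m\ge1$, we consider the sum of $\binom m2$ terms
\[
S_m=\sum_{i+j\le m}Y_{ij}.
\]
We show that $S_m$ is close to its mean, and then that $\langle Z_t,f\rangle$ is close to $S_m$.

\begin{lemma}\label{lem:sum}
For all $m\ge1$, we have $\big\|S_m-\binom m2\Pi(f)\big\|_p\le Cm^{3/2}$.
\end{lemma}

\begin{proof}
By (b), the sums $\sum_{j\le m-i}(Y_{ij}-\Pi(f))$, for $1\le i<m$, are independent. They are centered, and each has $L^p$ norm at most $2m\|H_\gamma\|_p$. Apply \eqref{eq:MZ}.
\end{proof}

\begin{lemma}\label{lem:compare}
For all $m\ge1$, there is a random variable $\mathcal E_m$ such that $\|\mathcal E_m\|_p\le Cm^{3/2}$ and
\[
|\langle Z_t,f\rangle-S_m|\le\mathcal E_m\qquad\text{for all }t\in[m,m+1].
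\]
\end{lemma}

\begin{proof}
Write $n=i+j$ and $R_{ij}=1+D_{ij}+|T_{ij}-n|$. If $m-n>R_{ij}$, then $T_{ij}+D_{ij}<m$. If $n-m>R_{ij}$, then $T_{ij}>m+1$. In both cases, \eqref{eq:XY} gives $X_{ij}(t)=Y_{ij}\ind_{n\le m}$ for all $t\in[m,m+1]$. We may therefore take
\[
\mathcal E_m=2\sum_{i,j\ge1}H_{ij}\,\ind_{\{R_{ij}\ge|i+j-m|\}}.
\]

Choose $q>p$ with $q\gamma<1$, and define $q'$ by $1/p=1/q+1/q'$. By \eqref{eq:T}, $T_{ij}$ is a sum of $n$ independent exponential variables with mean $1$. So \eqref{eq:MZ} and Proposition \ref{prop:cell} ii) give $\|R_{ij}\|_{5q'}\le C\sqrt n$. H\"older's inequality, followed by Markov's inequality of order $5q'$, yields
\[
\big\|H_{ij}\ind_{\{R_{ij}\ge|n-m|\}}\big\|_p\le\|H_\gamma\|_q\ \Pp(R_{ij}\ge|n-m|)^{1/q'}\le C\Big(1\wedge\frac{\sqrt n}{|n-m|}\Big)^5,
\]
where the minimum is $1$ if $n=m$. There are fewer than $n$ cells with $i+j=n$. We sum separately over $n\le2m$ and over $n>2m$, using $|n-m|\ge n/2$ in the second range:
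\[
\|\mathcal E_m\|_p\le Cm\sum_{k\in\mathbb Z}\Big(1\wedge\frac{\sqrt{2m}}{|k|}\Big)^5+C\sum_{n>2m}n^{-3/2}.
\]
The first sum is at most $1+2\int_0^\infty(1\wedge\sqrt{2m}/x)^5\,dx=1+\frac52\sqrt{2m}$, and the second is bounded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $t\in[m,m+1]$ we have $|t^2/2-\binom m2|\le2m$, and hence
\[
\Big|\frac{\langle Z_t,f\rangle}{t^2}-\frac{\Pi(f)}2\Big|\le\varepsilon_m:=\frac1{m^2}\Big(\mathcal E_m+\Big|S_m-\binom m2\Pi(f)\Big|+2m\,|\Pi(f)|\Big).
\]
By the two lemmas, $\|\varepsilon_m\|_p\le C/\sqrt m$. This proves \eqref{eq:rate}, and in particular the convergence in $L^2$. Since $\gamma<1/2$, we may also choose $p>2$. Then $\E\big(\sum_m\varepsilon_m^p\big)\le C\sum_m m^{-p/2}<\infty$, so $\varepsilon_m\to0$ almost surely. Finally, $\Pi(h)=1$ by Proposition \ref{prop:cell} iii).
\end{proof}

\section{Discussion}

The proof is short because we never condition on the sides of a cell. In exchange, it does not give the intermediate estimates of \cite{BRT} for a rectangle with prescribed sides, nor their bound of order $t$ on the error in the first moment. The theorem requires neither.

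The number of cells born before time $t$ has Gaussian fluctuations of order $t^{3/2}$ around $t^2/2$, by \cite[Theorem 2.1]{IK}. This suggests that the exponent in \eqref{eq:rate} cannot be improved for general $f$, and that a central limit theorem holds. We have not proved either statement.

\begin{thebibliography}{9}

\bibitem{BRT} V.~Bansaye, G.~Raoul and M.~Toma\v{s}evi\'c.
\newblock Growing random planar network with oriented branching and fusion.
\newblock arXiv:2604.19184, 2026.

\bibitem{BK} E.~Ben-Naim and P.~L.~Krapivsky.
\newblock Jamming and tiling in fragmentation of rectangles.
\newblock arXiv:1905.06984, 2019.

\bibitem{BCM} J.~Burridge, R.~Cowan and I.~Ma.
\newblock Full and half Gilbert tessellations with rectangular cells.
\newblock arXiv:1201.5780, 2012.

\bibitem{CR} A.~Callegaro and M.~I.~Roberts.
\newblock A spatially-dependent fragmentation process.
\newblock arXiv:2103.09761, 2021.

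\bibitem{Hannezo} E.~Hannezo, C.~L.~G.~J.~Scheele, M.~Moad, N.~Drogo, R.~Heer, R.~V.~Sampogna, J.~van Rheenen and B.~D.~Simons.
\newblock A unifying theory of branching morphogenesis.
\newblock \emph{Cell}, 171(1):242--255, 2017.

\bibitem{IK} A.~Iksanov and Z.~Kabluchko.
\newblock A functional limit theorem for the profile of random recursive trees.
\newblock arXiv:1801.04606, 2018.

\bibitem{Jagers} P.~Jagers.
\newblock \emph{Branching Processes with Biological Applications}.
\newblock Wiley, 1975.

\bibitem{MZ} J.~Marcinkiewicz and A.~Zygmund.
\newblock Sur les fonctions ind\'ependantes.
\newblock \emph{Fund. Math.}, 29:60--90, 1937.

\end{thebibliography}

\end{document}
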